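\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\ep\varepsilon
\newcommand\Ga\Gamma
\newcommand\la\lambda
\newcommand\om\omega
\newcommand\ka\kappa
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sums of Squares and Amenable Groups]
{Positive Elements and Sums of Squares in Algebras of Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a finitely generated group. We ask when every element of $\C[\Ga]$ that is positive semidefinite in all unitary representations is a sum of hermitian squares. Equivalently, we ask when the cone of sums of squares is closed in the finest locally convex topology. We answer this question for amenable linear groups over any field, for virtually torsion-free elementary amenable groups, and for virtually metabelian groups: the cone is closed if and only if $\Ga$ is virtually $\Z^d$ with $d\leq 2$. The main step turns a homoclinic point of an expansive automorphism into a positive element that is not a sum of squares. We also show that the cone is not closed for $F_2\times\Z$, and decide the question for all Baumslag--Solitar groups.
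\end{abstract}

\maketitle

\section{Introduction}

The algebra $\C[\Ga]$ of a discrete group has an involution with $g^*=g^{-1}$, and it contains two natural cones. One is the cone $\Pos(\Ga)$ of elements that are positive semidefinite in every unitary representation. The other is its subcone
$$\Sigma(\Ga)=\left\{h_1^*h_1+\cdots+h_r^*h_r\mid r\geq 1,\ h_i\in\C[\Ga]\right\}.$$
For $a\in\Pos(\Ga)$ one always has $a+s\in\Sigma(\Ga)$ for all $s>0$, and $\Pos(\Ga)$ is the closure of $\Sigma(\Ga)$ in the finest locally convex topology. The problem, studied by Netzer and Thom \cite{nt}, is to determine the groups for which
$$\Pos(\Ga)=\Sigma(\Ga).$$

For $\Ga=\Z$ this equality is the Fej\'er--Riesz Theorem. Scheiderer proved that it holds for $\Z^2$ \cite{s2} and fails for $\Z^3$ \cite{s1}, which settles the abelian case. The matrix version of the two-variable theorem is due to Dritschel \cite{d} and Dritschel, Klep, McCullough and Vol\v{c}i\v{c} \cite{dkmv}. At the other extreme, equality holds for free and virtually free groups (see \cite{mc,bt,nt,jkm}). Mehta, Slofstra and Zhao \cite{msz} showed that it can fail for direct products of two nonabelian free groups.

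We consider the groups closest to the abelian ones, namely solvable and, more generally, amenable groups. The known arguments do not decide the question for them. Scheiderer's obstruction needs a three-dimensional family of characters. The lamplighter groups, the Baumslag--Solitar groups $BS(1,n)$ with $n\geq2$ and the lattices in the Lie group Sol only have one-dimensional families.

We prove that no new cases of equality occur in three large classes. Let $\Ga$ be finitely generated, and amenable and linear, or elementary amenable and virtually torsion-free, or virtually metabelian. Then
$$\Pos(\Ga)=\Sigma(\Ga)\quad\Longleftrightarrow\quad \Ga\mbox{ is virtually }\Z^d\mbox{ for some }d\leq 2.$$
This is Theorem \ref{main}. The implication from right to left follows from the results quoted above. For the converse we construct counterexamples in a list of groups, and show that every remaining $\Ga$ contains one of them.

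Most of the work concerns semidirect products defined by expansive automorphisms. An element of such a group algebra is a family of difference operators, one for each orbit. We construct a positive family that has a bounded null vector along a homoclinic orbit. The two tails of this vector impose incompatible conditions on a representation as a sum of squares.

\section{Notations and Preliminaries}

\begin{definition}
A group $\Ga$ has the \textit{Fej\'er--Riesz property} (FR), if $\Pos(\Ga)=\Sigma(\Ga)$.
\end{definition}

We use two facts on tori. There is a nonnegative trigonometric polynomial in three variables that is not a sum of squares (\cite{s1}, Proposition 6.1). Every pointwise positive semidefinite matrix of trigonometric polynomials in at most two variables is a finite sum of hermitian squares of matrices of trigonometric polynomials (\cite{dkmv}, Corollary 4.1). The following consequences are standard; the averaging in (ii) is the conditional expectation technique of \cite{ss}.

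\begin{proposition}\label{basic}
\begin{itemize}
\item[(i)] {\rm (FR)} passes to subgroups. In particular, a group with {\rm (FR)} does not contain $\Z^3$.
\item[(ii)] If $\Ga$ is virtually $\Z^d$ with $d\leq2$, then $\Ga$ has {\rm (FR)}.
\end{itemize}
\end{proposition}
\begin{proof}
For $H\leq\Ga$ let $E_H\colon\C[\Ga]\to\C[H]$ be the coordinate projection. We have $\Pos(H)\subseteq\Pos(\Ga)$. If $h=\sum_k g_kh_k$ with left coset representatives $g_k$ and $h_k\in\C[H]$, then $E_H(h^*h)=\sum_k h_k^*h_k$. This gives (i).

For (ii) let $H\cong\Z^d$ have index $n$, and let $a\in\Pos(\Ga)$. The matrix $M=(E_H(g_k^{-1}ag_l))_{k,l}$ describes $a$ in the representations induced from characters of $H$. So it is pointwise positive semidefinite, and thus a sum of squares. The same then holds for $na=\sum_{k,l}g_kM_{kl}g_l^{-1}$.
\end{proof}

Let $\T=\R/\Z$, write $|\cdot|$ for the distance to $0$, and let $S$ be the shift $(Sx)_n=x_{n+1}$. For $P\in\Z[z]$ put
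$$X_P=\{x\in\T^\Z\mid P(S)x=0\}.$$
The character group of $X_P$ is $A_P=\Z[z^{\pm1}]/(P)$, so $\C[A_P]$ consists of the trigonometric polynomials in the coordinates $x_n$, restricted to $X_P$. We define
$$\Ga_P=A_P\rtimes\langle t\rangle,\qquad t^{-1}Ft=F\circ S\quad (F\in\C[A_P]).$$
For instance $\Ga_{z-n}\cong BS(1,n)$, and a prime number $P=p$ gives the lamplighter group $C_p\wr\Z$. Each $x\in X_P$ defines a unitary representation $\pi_x$ on $\ell^2(\Z)$ by
$$(\pi_x(F)\psi)_n=F(S^nx)\psi_n,\qquad(\pi_x(t)\psi)_n=\psi_{n-1}.$$
For an amenable group, positivity can be tested in the regular representation. For $\Ga_P$ this is the direct integral of the $\pi_x$. Hence $a\in\Pos(\Ga_P)$ if and only if $\pi_x(a)\geq0$ for all $x$. When $x$ is fixed we often omit $\pi_x$.

\section{Three Counterexamples}

The first example transfers to a group algebra a classical example in the Weyl algebra, see \cite{w,fs}.

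\begin{proposition}\label{heis}
The discrete Heisenberg group does not have {\rm (FR)}.
\end{proposition}
\begin{proof}
Let $u,v$ be generators with central commutator $z=uvu^{-1}v^{-1}$. Put $H=4-u-u^*-v-v^*$, $Z=(z-z^*)/2i$ and
$$a=(H-4Z)^2-\tfrac12Z^2+K(2-z-z^*)^2.$$
In an irreducible representation $z=e^{i\theta}$ is scalar and $H$ is Harper's operator. As $\theta\searrow0$, the part of its spectrum in $[0,6\theta]$ lies within $o(\theta)$ of $\{\theta,3\theta,5\theta\}$, uniformly in the representation \cite{hs}. So $a\geq0$ for small $\theta>0$. For small $\theta\leq0$ this is clear from $H\geq0$. A large constant $K$ takes care of the remaining $\theta$.

Let $\mathcal W$ be the Weyl algebra, with hermitian generators $p,q$ and $[p,q]=-i$. Put $b=(q+ip)/\sqrt2$ and $N=b^*b$. The $*$-homomorphism to $\mathcal W[[s]]$ given by $u\mapsto e^{isp}$, $v\mapsto e^{isq}$ sends $a$ to $s^4((2N-3)^2-\frac12)+O(s^5)$. Terms of highest degree cannot cancel in a sum of hermitian squares in $\mathcal W$. So if $a$ is a sum of squares, then $(2N-3)^2-\frac12$ is a sum of hermitian squares of elements of degree at most two. Keeping only the monomials with equally many factors $b$ and $b^*$, we get an identity of polynomials in $N$,
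$$(2N-3)^2-\tfrac12=\sum_i|p_i(N)|^2+c_1N+c_2(N+1)+c_3N(N-1)+c_4(N+1)(N+2),$$
with all $c_i\geq0$. This is false at $N=3/2$.
\end{proof}

The second example uses two polynomials whose minima are opposite irrational functions of a common parameter. A related effect is known from sparse polynomial optimization \cite{nqtz}.

\begin{proposition}\label{free}
The group $F_2\times\Z$ does not have {\rm (FR)}.
\end{proposition}
\begin{proof}
Let $u,v$ generate $F_2$ and let $z$ generate $\Z$. Put $x=2+\frac12(u+u^{-1})$, $y=2+\frac12(v+v^{-1})$, $q=4+\frac12(z+z^{-1})$ and
$$a=(x^2-q)^2-(x^3-3qx)+(y^3-3qy).$$
In an irreducible unitary representation $s=\sqrt q$ is scalar, $x,y\geq1$, and
$$a=(x-s)^2\left((x+s)^2-x-2s\right)+(y-s)^2(y+2s)\geq0.$$

Suppose $a=\sum h_i^*h_i$. Then $h_i$ and $h_i^*$ vanish on an analytic arc of unitary characters with $u=v$ and $x=\sqrt q$. So they vanish on its Zariski closure, a curve of complex characters. This curve maps finitely, hence surjectively, to the irreducible curve $x^2=q$ in the $(x,z)$-plane. It therefore contains characters $u=v=\zeta_\pm$, $z=1$ with $x=\pm\sqrt5$. The non-unitary representation
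$$u\mapsto\begin{pmatrix}\zeta_+&1\\0&\zeta_-\end{pmatrix},\qquad
v\mapsto\begin{pmatrix}\zeta_+&0\\0&\zeta_-\end{pmatrix},\qquad z\mapsto1$$
sends $h_i$ and $h_i^*$ to strictly upper triangular matrices, so it annihilates $a$. But the upper right entry of the image of $a$ is $20\sqrt5/(\zeta_+-\zeta_-)$.
\end{proof}

\begin{proposition}\label{rot}
Let $P\in\Z[z]$ be a primitive irreducible quadratic with a root $\alpha$ of modulus one that is not a root of unity. Then $\Ga_P$ does not have {\rm (FR)}.
\end{proposition}
\begin{proof}
We identify $A_P$ with $\Z[\alpha^{\pm1}]\subseteq\C$. For $w\in\C$ define $x(w)\in X_P$ by $x(w)_n=\re(w\alpha^n)$ mod $\Z$, so that $Sx(w)=x(\alpha w)$. A nonzero $F\in\C[A_P]$ has only finitely many zeros $x(w)$ on each circle $|w|=r>0$. Indeed, for $|\zeta|=1$ the value $F(x(r\zeta))$ is a linear combination of the functions $\exp(\pi ir(\beta\zeta+\bar\beta/\zeta))$ with distinct $\beta\in A_P$. These are holomorphic on $\C\setminus\{0\}$, and one of them dominates the others along a suitable ray.

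\smallskip\noindent\textit{Construction.}
Put $\iota(w)=(x(w)_0,x(w)_1)\in\T^2$. Choose $\varrho>0$ so small that $\iota$ is injective on the disc $\Omega=\{|w|\leq3\varrho\}$, and that the following holds: if $x\in X_P$, $(x_0,x_1)=\iota(w)$ and $(x_1,x_2)=\iota(w')$ with $w,w'\in\Omega$, then $w'=\alpha w$. This is possible because sufficiently small real numbers that satisfy the recurrence mod $\Z$ satisfy it exactly.

Take a continuous $\varphi\colon[0,3\varrho]\to[2,10]$ with $\varphi(2\varrho)=2$ and $\varphi=10$ on $[0,\varrho]\cup\{3\varrho\}$. Define $V_0$ on $\T^2$ by $V_0(\iota(w))=\varphi(|w|)$ for $w\in\Omega$, and $V_0=10$ elsewhere. Let $V_1(x_0,x_1)$ be a real trigonometric polynomial with $|V_1-V_0|<0.1$. Let $c$ be the least spectral value of the operators $\pi_{x(w)}(V_1-t-t^{-1})$, $w\in\Omega$. By norm continuity it is attained at some $w_0$. We have $|c|<0.1$, and hence $w_0\neq0$. Put
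$$V=V_1-c,\qquad a=V-t-t^{-1}.$$

Fix $x\in X_P$ and write $V_n=V(S^nx)$. Completing squares shows that $\pi_x(a)\geq0$ if there are $m_n>0$ with
\begin{equation}\label{ric}V_n\geq m_n+1/m_{n-1}\quad\mbox{for all }n.\end{equation}
Call $n$ \textit{low} if $V_0(x_n,x_{n+1})<3$. On a maximal interval $I$ of low indices, $V_n$ agrees with $V(S^nx(w))$ for a single $w\in\Omega$, and the latter sequence is below $3.2$ on all of $\Z$. The indices adjacent to $I$ have $V_n>9.8$. Since $\pi_{x(w)}(a)\geq0$, there is a positive sequence $\ka$ with $\pi_{x(w)}(a)\ka\geq0$ entrywise: take a limit point of the normalized positive vectors $(\pi_{x(w)}(a)+s)^{-1}\delta_0$ as $s\searrow0$. Ratios of neighbouring entries of $\ka$ are at most $3.2$. Put $m_n=\ka_{n+1}/\ka_n$ if $\{n,n+1\}$ meets $I$, and $m_n=1$ if it contains no low index. Then (\ref{ric}) holds, so $a\in\Pos(\Ga_P)$.

\smallskip\noindent\textit{The element is not a sum of squares.}
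Suppose $a=\sum h_i^*h_i$. Let $K$ be the fraction field of $\C[A_P]$. In the skew Laurent polynomial ring $K[t^{\pm1}]$, the left ideal generated by the $h_i$ has a single generator $g$.

Assume first that $g$ is a unit. Then $\sum q_ih_i=F$ for some $q_i\in\C[\Ga_P]$ and $0\neq F\in\C[A_P]$. Let $\mathcal C$ be the circle $|w|=|w_0|$. As $\pi_{x(w_0)}(a)$ is not invertible, some representation of $C(\mathcal C)\rtimes\Z$ has a vector $\xi\neq0$ with $a\xi=0$. Then $h_i\xi=0$ and $F\xi=0$. So $\xi$ is a finite sum of eigenvectors $\xi_w$ of $C(\mathcal C)$. Choose $w$ with $\xi_w\neq0$ and $\xi_{\alpha w}=\xi_{\alpha^2w}=0$. The component of $a\xi$ at $\alpha w$ is $-t\xi_w\neq0$, a contradiction.

The difference between the highest and the lowest degree in $t$ is additive on products, and $a\in g^*K[t^{\pm1}]g$. So we can take $g=t^{-1}-m$ with $0\neq m\in K$. Comparing coefficients gives
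$$V=m+1/(m\circ S^{-1}).$$
Write $m=G/F$ in lowest terms. This makes sense, since $\C[A_P]$ is a directed union of Laurent polynomial rings, each free over the smaller ones. As $V$ has no poles, $F$ and $G\circ S^{-1}$ divide each other. Thus $m=u\cdot(F\circ S)/F$ for a unit $u$, and $|u|$ is a constant $r>0$. Clearing denominators, we see that for every $x$ the equation $\psi_{n+1}+\psi_{n-1}=V_n\psi_n$ has a solution with
$$|\psi_n|=r^n|F(S^nx)|.$$
On the circle $|w|=\varrho$ we have $V>9.8$. So every nonzero solution grows at least like $8^{|n|}$ in one direction, and $\max(r,1/r)\geq8$. On the circle $|w|=2\varrho$ we have $0<V<3$, so every solution is $O(4^{|n|})$. There $|F(S^nx)|$ is bounded away from zero along sequences tending to $+\infty$ and to $-\infty$. Hence $\max(r,1/r)\leq4$, a contradiction.
\end{proof}

\section{A Construction from Homoclinic Points}

The aim of this section is the following result, together with a variant for central extensions.

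\begin{theorem}\label{expansive}
Let $P\in\Z[z]$ have no zero on the unit circle, and assume that $P$ is not a unit of $\Z[z^{\pm1}]$. Then $\Ga_P$ does not have {\rm (FR)}.
\end{theorem}

The operator $P(S)$ is invertible on $\ell^\infty(\Z)$. Its inverse is convolution with a sequence of size $O(\mu^{2|n|})$, for some $0<\mu<1$. Let $e\in X_P$ be the reduction of this sequence mod $\Z$, the fundamental homoclinic point of \cite{ls}. It is nonzero because $P$ is not a unit, and after a shift we may assume $e_0\neq0$. There is also a $\delta>0$ such that
\begin{equation}\label{exp}
|x_n|\leq C\sum_{p:\ |x_p|>\delta}\mu^{2|n-p|}\qquad(x\in X_P,\ n\in\Z).
\end{equation}
To see this, lift $x$ to $\tilde x\in[-\frac12,\frac12]^\Z$. Then $P(S)\tilde x$ is a bounded integer sequence, and for small $\delta$ it vanishes wherever all coordinates involved are at most $\delta$. Now apply $P(S)^{-1}$. Here and below, $C$ denotes constants that depend only on $P$ and the choices just made.

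Put $\la=\mu^{1/4}$ and $\om=\la^{-1/8}$. For small $\ep>0$ we consider the following elements of $\ell^1(\Ga_P)$:
\begin{gather*}
f=|1-\exp(2\pi ix_0)|^2,\qquad \nabla=1-t,\qquad d=1-\la t^{-1},\\
R=\nabla(1-\la t)^{-1},\qquad D=\nabla+\ep Rf,\\
\Lambda=\frac2{1+\la}-R^*R=\frac{1-\la}{\la(1+\la)}\sum_{k\neq0}\la^{|k|}t^k.
\end{gather*}
For a real trigonometric polynomial $V$ let
$$Q_V=D^*D+\ep^2(f\Lambda f+V)
=\nabla^*\nabla+\ep(\nabla^*Rf+fR^*\nabla)+\ep^2\Big(\frac{2f^2}{1+\la}+V\Big).$$
Since $R^*\nabla d=\nabla^*\nabla$, the element $d^*Q_Vd$ lies in $\C[\Ga_P]$. It will be our counterexample, for a suitable $V$.

Let $\mathcal L$ be the Banach space of real $\Z\times\Z$ matrices with norm
$$\|E\|_{\mathcal L}=\sup_{m,n}\mu^{-|m|-|n|}|E_{mn}|.$$
We prepare the proof with two propositions. The first is a form of the ground state substitution.

\begin{proposition}\label{ground}
Let $\widetilde D=\nabla+\ep L$, where $L$ is a real matrix with $|L_{mn}|\leq C\la^{|m-n|}$. If $\ep$ is small, there is a positive sequence $\ka$ with
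$$\widetilde D\ka=0,\qquad\ka_0=1,\qquad\ka_m/\ka_n\leq\om^{|m-n|}.$$
Moreover, for each finitely supported real $\psi$ there is a sequence $u\geq0$ with $\|u\|\leq C\|\widetilde D\psi\|$ and
\begin{equation}\label{slow}
\Big|\psi_m-\frac{\ka_m}{\ka_p}\psi_p\Big|\leq\om^{|m-p|}u_p\quad\mbox{for all }m,p.
\end{equation}
\end{proposition}
\begin{proof}
In terms of $s_n=\log(\ka_n/\ka_{n-1})$, the equation for $\ka$ is
$$s_n=-\log\Big(1+\ep\sum_mL_{nm}\ka_m/\ka_n\Big).$$
Since $\la\om<1$, the right side is a contraction of the ball $\|s\|_\infty\leq\log\om$ for small $\ep$.

Write $\psi=\ka g$ and put $y_n=\ka_{n-1}(g_n-g_{n-1})$. Summing the differences of $g$ between $p$ and $m$ gives (\ref{slow}) with $u_p=\om\sum_l\om^{-|l-p|}|y_l|$. Clearly $\|u\|\leq C\|y\|$. Finally,
$$(\widetilde D\psi)_n=\sum_m\widetilde D_{nm}\ka_m(g_m-g_n)=y_n+O(\ep u_n),$$
so $\|y\|\leq2\|\widetilde D\psi\|$ for small $\ep$.
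\end{proof}

\begin{proposition}\label{tails}
Let $a\in\C[\Ga_P]$ satisfy $\pi_e(a)=d^*\widetilde D^*\widetilde Dd$, where $\widetilde D=\pi_e(D)+\ep^2E$ and $\|E\|_{\mathcal L}\leq C$. If $\ep>0$ is small, then $a\notin\Sigma(\Ga_P)$.
\end{proposition}
\begin{proof}
We work in $\pi_e$ and take $\ka$ from Proposition \ref{ground}. The sequences $f\ka$ and $E\ka$ are $O(\la^{2|n|})$, uniformly in $\ep$. With $\Xi_n=\sum_{m\leq n}(E\ka)_m$, the equation $\widetilde D\ka=0$ reads
$$\ka=\mathrm{const}-\ep(1-\la t)^{-1}f\ka-\ep^2\Xi.$$
So $\ka$ and $\chi=d^{-1}\ka$ are bounded. We have $d^{-1}(1-\la t)^{-1}=(1-\la^2)^{-1}\sum_k\la^{|k|}t^k$, and $\Xi$ approaches its two limits with error $O(\la^{2|n|})$. Therefore
\begin{equation}\label{asy}
\chi_n=\alpha_\pm+\beta_\pm\la^{|n|}+O(\la^{2|n|})\qquad(n\to\pm\infty),
\end{equation}
where
$$\beta_\pm=-\frac{\ep}{1-\la^2}\sum_m\la^{\mp m}f(S^me)\ka_m+O(\ep^2).$$
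The sum is at least $f(e)>0$. So $\beta_+$ and $\beta_-$ are both nonzero for small $\ep$.

Suppose $a=\sum h_i^*h_i$, and let $w^{(N)}_n=\max(0,1-|n|/N)$. The matrix $\widetilde Dd$ decays exponentially off the diagonal and annihilates $\chi$. Hence $\|\widetilde Dd(w^{(N)}\chi)\|=O(\|\nabla w^{(N)}\|)$ tends to zero. Then $\|h_i(w^{(N)}\chi)\|\to0$, and in the pointwise limit $h_i\chi=0$.

For $h=\sum_kF_kt^k$ write $\bar h(z)=\sum_kF_k(0)z^k$. This defines a $*$-homomorphism to $\C[\Z]$. As $F_k(S^ne)=F_k(0)+O(\la^{2|n|})$, we get from (\ref{asy})
$$0=(h_i\chi)_n=\alpha_\pm\bar h_i(1)+\beta_\pm\la^{|n|}\bar h_i(\la^{\mp1})+O(\la^{2|n|}).$$
So each $\bar h_i$ vanishes at both $\la$ and $\la^{-1}$, and $\bar a=\sum\bar h_i^*\bar h_i$ has a multiple zero at $\la$. On the other hand, the entries of $\pi_e(a)$ far from the origin show
$$\bar a=(1-z)(1-z^{-1})(1-\la z)(1-\la z^{-1}),$$
which has a simple zero at $\la$.
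\end{proof}

It remains to obtain positivity. We view an arbitrary orbit as a superposition of shifted copies of $e$. The positive coefficients of $\Lambda$ make any two copies repel each other. Because $\la>\mu$, this repulsion outweighs the errors made in the superposition.

\begin{proof}[Proof of Theorem \ref{expansive}]
We fix large numbers $k_0$ and $K$ at the end. The constants $C$ do not depend on them.

\smallskip\noindent\textit{Step 1: Decomposing an orbit.}
The point $e$ is not periodic, and it is isolated in the compact set $Y=\{S^ne\mid n\in\Z\}\cup\{0\}$. Choose an open neighbourhood $U$ of $e$ with $\overline U\cap Y=\{e\}$ and $U\cap S^kU=\emptyset$ for $0<k<k_0$. For $x\in X_P$ put
$$J=\{j\mid S^jx\in U\},\qquad x'=x-\sum_{j\in J}S^{-j}e,\qquad B=\{p\mid|x'_p|>\delta\}.$$
Distinct elements of $J$ have distance at least $k_0$. The map $x\mapsto x'$ commutes with $S$. The function $x\mapsto x'_0$ vanishes on $Y$ and is continuous at each point of $Y$. So the closure of $\{x\mid|x_0'|>\delta\}$ misses $Y$. Hence there is a smooth function $W_0\geq0$ of finitely many coordinates that vanishes on $Y$ and satisfies $W_0(S^px)\geq1$ for all $x$ and all $p\in B$.

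For a smooth function $F$ of finitely many coordinates, let $[F]$ be the least constant with $|F(x)-F(y)|\leq[F]\sum_i\mu^{4|i|}|x_i-y_i|$. By $C^1$-approximation we find a real trigonometric polynomial
$$W=KW_0+W_1,\qquad W_1(0)=0,\quad[W_1]\leq1.$$
If $F(0)=0$, then
\begin{equation}\label{super}
\Big|F(S^nx)-\sum_{j\in J}F(S^{n-j}e)\Big|\leq C[F]\,r_n,
\end{equation}
where
$$r_n=\sum_{p\in B}\mu^{|n-p|}+\sum_{j\neq j'\in J}\mu^{|n-j|+|n-j'|}\leq C.$$
Indeed, compare $x$ with $S^{-j}e$ for an element $j\in J$ nearest to $n$, or with $0$ if $J$ is empty. Then use (\ref{exp}) for $x'$, and $\mu^{2|n-j'|}\leq\mu^{|n-j|+|n-j'|}$ for the other $j'\in J$.

\smallskip\noindent\textit{Step 2: The homoclinic orbit.}
We claim that for small $\ep$ there are $\gamma\in\R$ and $E\in\mathcal L$ with $|\gamma|+\|E\|_{\mathcal L}\leq C$, such that $V=W-\gamma f$ satisfies
\begin{equation}\label{square}
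\pi_e(Q_V)=(\pi_e(D)+\ep^2E)^*(\pi_e(D)+\ep^2E).
\end{equation}
In the representation $\pi_e$, this is the equation
$$\nabla^*E+E^*\nabla+\gamma f=f\Lambda f+W_1-\ep(fR^*E+E^*Rf)-\ep^2E^*E.$$
We have $\|f\Lambda f+W_1\|_{\mathcal L}\leq C$, and the other terms on the right are bounded linear and quadratic maps of $E\in\mathcal L$. By the contraction principle it suffices to find a bounded right inverse for the left side, as a map to the symmetric elements of $\mathcal L$.

So let $M\in\mathcal L$ be symmetric. After subtracting a multiple of $f$, its entries have sum zero. Let $G$ be the summation operator with $G\nabla\psi=\psi-\psi_0\mathbf 1$, and define $E\psi=\frac12G^*M(\psi+\psi_0\mathbf 1)$. Since $|G_{mn}|\leq1$, and $G_{mn}=0$ unless $n$ lies between $0$ and $m$, we get $\|E\|_{\mathcal L}\leq C\|M\|_{\mathcal L}$. For real $\psi$,
$$2\langle E\psi,\nabla\psi\rangle=\langle M(\psi+\psi_0\mathbf 1),\psi-\psi_0\mathbf 1\rangle=\langle M\psi,\psi\rangle.$$
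This proves the claim. By Proposition \ref{tails}, $d^*Q_Vd$ is not a sum of squares.

\smallskip\noindent\textit{Step 3: Positivity.}
Fix $x$ and work in $\pi_x$. For $j\in J$ put $f_j=\pi_{S^{-j}e}(f)$, $V_j=\pi_{S^{-j}e}(V)$ and $E_j=t^jEt^{-j}$. Let $\widetilde D=D+\ep^2\sum_jE_j$. The translates of (\ref{square}) give $Q_V=\widetilde D^*\widetilde D+\ep^2T$, with
\begin{align*}
T={}&f\Lambda f+V-\sum_j(f_j\Lambda f_j+V_j)\\
&-\ep\sum_j\big((f-f_j)R^*E_j+E_j^*R(f-f_j)\big)-\ep^2\sum_{j\neq j'}E_j^*E_{j'}.
\end{align*}
The entries of $\sum_jE_j$ are $O(\la^{2|m-n|})$. Applying (\ref{super}) to $f$ and $W_1$, we can therefore write
$$T=KW_0+\sum_{j\neq j'}(f_j\Lambda f_{j'}+\ep T_{jj'})+T',\qquad|T'_{mn}|\leq C\la^{|m-n|}(r_m+r_n),$$
where $T_{jj'}=-f_jR^*E_{j'}-E_j^*Rf_{j'}-\ep E_j^*E_{j'}$. As $\mu=\la^4$, the $(m,n)$-entries of $f_j\Lambda f_{j'}$ and of $T_{jj'}$ are bounded by
\begin{equation}\label{entries}C\la^{|j-j'|+|m-j|+|n-j'|}.\end{equation}

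Let $\psi$ be real and finitely supported, and take $\ka$ and $u$ from Proposition \ref{ground}. Consider one term $M=f_j\Lambda f_{j'}+\ep T_{jj'}$, and put $k=|j-j'|$. All entries of $f_j\Lambda f_{j'}$ are nonnegative, and its $(j,j')$-entry is a fixed positive multiple of $\la^k$. By (\ref{entries}) there is a constant $c>0$ such that, for small $\ep$,
$$\sum_{m,n}M_{mn}\ka_m\ka_n\geq2c\la^k\ka_j\ka_{j'}\geq2c\la^{9k/8}\ka_j^2.$$
Now (\ref{slow}) with $p=j$ and (\ref{entries}) give
$$\langle M\psi,\psi\rangle\geq2c\la^{9k/8}\psi_j^2-C\la^{7k/8}(|\psi_j|u_j+u_j^2)
\geq c\la^{9k/8}\psi_j^2-C\la^{5k/8}u_j^2.$$
From (\ref{slow}) we also have $|\psi_m|\leq\om^{|m-p|}(|\psi_p|+u_p)$. Using this twice, and $\mu^{|m-j|+|m-j'|}\leq\la^{2|j-j'|+2|m-j|}$, we obtain
$$|\langle T'\psi,\psi\rangle|\leq C\sum_mr_m(\psi_m^2+u_m^2)
\leq C\sum_{p\in B}\psi_p^2+C\sum_{j\neq j'}\la^{2|j-j'|}\psi_j^2+C\|u\|^2.$$
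Altogether,
$$\langle T\psi,\psi\rangle\geq(K-C)\sum_{p\in B}\psi_p^2+\sum_{j\neq j'}\big(c\la^{9|j-j'|/8}-C\la^{2|j-j'|}\big)\psi_j^2-C\|u\|^2.$$
Choose $K$ and $k_0$ so large that the first two terms are nonnegative. Then $\langle Q_V\psi,\psi\rangle\geq(1-C\ep^2)\|\widetilde D\psi\|^2\geq0$ for small $\ep$, uniformly in $x$. So $d^*Q_Vd\in\Pos(\Ga_P)$.
\end{proof}

For linear groups in positive characteristic we need the lamplighter case in a stronger form.

\begin{theorem}\label{central}
For a prime $p$, no central extension of $C_p\wr\Z$ has {\rm (FR)}.
\end{theorem}
\begin{proof}
Let $Z$ be central in $G$ with $G/Z=\Ga_p$. Let $b,t\in G$ lift the standard generators, and let $N$ be the preimage of $A_p$. Put $b_k=t^kbt^{-k}$ and $z_k=[b,b_k]\in Z$. Since $b^p$ is central, $z_k^p=1$. With $f=(1-b)^*(1-b)$ and $\la=\frac12$, define $Q_0=D^*D+\ep^2f\Lambda f$ by the formulas above. Write $f^{(k)}=t^kft^{-k}$ and $|h|^2=h^*h$, and put
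$$\Pi=\sum_{0<|k|<L}|ff^{(k)}|^2,\qquad a=d^*\Big(Q_0+\Pi+K\sum_{0<k<k_1}|1-z_k|^2\Big)d\in\C[G].$$
For $P=p$ the point $e$ has a single nonzero coordinate. So the image of $a$ in $\C[\Ga_p]$ satisfies the hypothesis of Proposition \ref{tails} with $E=0$, and $a\notin\Sigma(G)$. We show that $a$ is positive if $L,\ep,k_1,K$ are chosen suitably, in this order.

As $G$ is amenable, it suffices to consider representations induced from $N$ in which $Z$ acts by scalars. They act on spaces $\ell^2(\Z;\mathcal H)$, with $t$ the shift and $f$ diagonal with entries $0\leq f_n\leq4$. Let $k_0\leq\infty$ be the least $k>0$ with $z_k\neq1$ in the representation. Then $f_m$ and $f_n$ commute for $|m-n|<k_0$.

Given $\psi$, put $\eta=(1+\ep(1-\la t)^{-1}f)\psi$, so that $D\psi=\nabla\eta$. The Neumann series gives
$$\psi_n=\eta_n+\ep\sum_{i\geq0}B_{ni}\eta_{n-i},\qquad B_{ni}\in C^*(f_{n-i},\ldots,f_n),\quad\|B_{ni}\|\leq C\la^{i/2}.$$
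Let $m<n<m+k_0/2$ and $F=(f_mf_n)^{1/2}$. For $l\in\{m,n\}$ and $i\leq k_0/2$, the operator $F$ commutes with $B_{li}$. So $\|F\psi_l-F\eta_m\|\leq C\ep\|F\eta_m\|+CY_{mn}$, where
$$Y_{mn}=\la^{k_0/4}\|\eta_m\|+\sum_{i\geq0}\la^{i/2}\big(\|\eta_{m-i}-\eta_m\|+\|\eta_{n-i}-\eta_m\|\big).$$
For small $\ep$ this gives $\re\langle f_m\psi_m,f_n\psi_n\rangle=\re\langle F\psi_m,F\psi_n\rangle\geq-CY_{mn}^2$. We sum with the weights $\la^{n-m}$, using the trivial bound for $n-m\geq k_0/2$, and obtain
\begin{equation}\label{almost}
\langle Q_0\psi,\psi\rangle\geq\tfrac12\|\nabla\eta\|^2-C\la^{k_0/2}\|\eta\|^2.
\end{equation}
This settles the case $k_0=\infty$.

Now let $k_0<\infty$ and $\|\eta\|=1$, and put $s^2=k_0^2\|\nabla\eta\|^2+\langle\Pi\eta,\eta\rangle$. On the one hand,
$$2\sin(\pi/p)\leq|1-z_{k_0}|\leq2\|(1-b)\eta\|+2\|(1-b_{k_0})\eta\|\leq4\langle f\eta,\eta\rangle^{1/2}+4s.$$
On the other hand $\|f^{(i)}f^{(k)}\eta\|\leq C_Ls$ for distinct $i,k\in[0,L)$, and therefore
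$$L\langle f\eta,\eta\rangle-C_Ls\leq\Big\|\sum_{0\leq k<L}f^{(k)}\eta\Big\|\leq(16L+C_Ls)^{1/2}.$$
If $L$ is large in terms of $p$, these inequalities bound $s$ away from zero, independently of the representation. Since $\|\psi-\eta\|\leq C\ep$, we get for small $\ep$
$$\tfrac12\|\nabla\eta\|^2+\langle\Pi\psi,\psi\rangle\geq c\,k_0^{-2}$$
with a constant $c>0$. Together with (\ref{almost}) this shows $Q_0+\Pi\geq0$ whenever $k_0\geq k_1$, if $k_1$ is large. For $k_0<k_1$ the last term in the definition of $a$ is at least $4K\sin^2(\pi/p)$, and we take $K$ large.
\end{proof}

\section{The Classification}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\Ga$ be a finitely generated group which is
\begin{itemize}
\item[(a)] virtually metabelian, or
\item[(b)] elementary amenable and virtually torsion-free, or
\item[(c)] amenable and linear over some field.
\end{itemize}
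Then $\Ga$ has {\rm (FR)} if and only if it is virtually $\Z^d$ with $d\leq2$.
\end{theorem}

\begin{proof}
By Proposition \ref{basic} only the necessity remains, and we may pass to subgroups of finite index. So assume (FR). We first note that it is enough to prove that $\Ga$ is virtually nilpotent. Indeed, a finitely generated nilpotent group is virtually torsion-free, and a nonabelian torsion-free nilpotent group contains the Heisenberg group. So Propositions \ref{heis} and \ref{basic}(i) apply.

\smallskip\noindent(a)
Let $\Ga$ be metabelian, $A=[\Ga,\Ga]$, $b\in A$ and $t\in\Ga$. We claim that some positive power of $t$ centralizes $b$. Let $M\subseteq A$ be the $\Z[z^{\pm1}]$-module generated by $b$, where $z$ acts as conjugation by $t$. For an associated prime $\mathfrak p$ of $M$ there is a submodule $M_0\cong\Z[z^{\pm1}]/\mathfrak p$.

Suppose that $z$ has infinite order modulo $\mathfrak p$. Then $\mathfrak p$ is not maximal, and $\Ga$ contains $M_0\rtimes\langle t\rangle$. As $M_0$ does not contain $\Z^3$, we have $\mathfrak p=(P)$, where $P$ is a prime number or a primitive irreducible non-cyclotomic polynomial of degree one or two. So $\Ga$ contains $\Ga_P$, contrary to Theorem \ref{expansive} or Proposition \ref{rot}.

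Hence $M$ is annihilated by a power of $s-1$, where $s=z^k$ for some $k\geq1$. In particular $M$ is a finitely generated abelian group. If $(s-1)M$ is infinite, there is a $b'\in M$ such that $(s-1)b'$ has infinite order and $(s-1)^2b'=0$. Then $b'$ and $t^k$ generate the Heisenberg group, which is impossible. So $(s-1)M$ is finite, and a power of $s$ acts trivially on $M$. This proves the claim.

Now $A$ is a finitely generated module over the finitely generated abelian group $\Ga/A$. By the claim, a subgroup of finite index in $\Ga$ centralizes $A$, and this subgroup is nilpotent.

\smallskip\noindent(b)
The elementary amenable groups are exhausted by subgroup-closed classes $\mathfrak X_\alpha$, indexed by the ordinals (see \cite{klm}). Here $\mathfrak X_0$ consists of the trivial group, and one takes unions at limit ordinals. A group lies in $\mathfrak X_{\alpha+1}$ if it has a normal subgroup $N$ that is locally in $\mathfrak X_\alpha$, with finitely generated virtually abelian quotient.

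We use induction, and let $\Ga\in\mathfrak X_{\alpha+1}$ be torsion-free. Each finitely generated subgroup of $N$ is torsion-free and virtually $\Z^d$ with $d\leq2$. So it is trivial, $\Z$, $\Z^2$ or the Klein bottle group. These groups are generated by two elements, and squares commute in them. Hence the squares of $N$ generate an abelian normal subgroup $A$ of $\Ga$ with $|N/A|\leq4$. The group $\Ga/A$ is a finitely generated extension of a virtually abelian group with finite kernel, so it is virtually abelian. Now apply (a).

\smallskip\noindent(c)
By the Tits alternative \cite{t}, $\Ga$ is virtually solvable. In characteristic zero it is virtually torsion-free by Selberg's Lemma, and (b) applies. In characteristic $p$ we may assume that $\Ga$ is upper triangular over an algebraically closed field, by the Lie--Kolchin--Mal'cev Theorem (see \cite{we} for both facts). Let $U=U_1\supseteq U_2\supseteq\cdots$ be the unipotent part of $\Ga$, filtered by superdiagonals. An element $t\in\Ga$ acts on the coordinates of $U_i/U_{i+1}$ by ratios of its diagonal entries. After replacing $t$ by a power, each ratio is $1$ or transcendental over $\mathbb F_p$.

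Let $i\geq0$ be minimal such that $t$ acts trivially on $U_j/U_{j+1}$ for all $j>i$. These factors are central and of exponent $p$. So after replacing $t$ by a further power, it centralizes $U_{i+1}$. Suppose $i>0$. Then there is a commutator $b=[t,b']$ with $b'\in U_i$, whose class in $U_i/U_{i+1}$ generates a free $\mathbb F_p[z^{\pm1}]$-module. The centralizer of $U_{i+1}$ is normal, so it contains $b$. Thus $\langle b,t\rangle$ is a central extension of $C_p\wr\Z$, contrary to Theorem \ref{central}.

So every element of $\Ga$ has a positive power in the centralizer $H$ of $U$. As $\Ga/U$ is finitely generated and abelian, $HU$ has finite index. It is nilpotent, because $U$ is nilpotent, $H$ commutes with $U$, and $[H,H]\subseteq H\cap U$ is central in $H$.
\end{proof}

\section{Applications and Examples}

Since (FR) passes to subgroups, our results also restrict groups that are not amenable.

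\begin{corollary}\label{sub}
Let $\Ga$ be any group with {\rm (FR)}. Then $\Ga$ does not contain $F_2\times\Z$. Each finitely generated subgroup of $\Ga$ that is polycyclic, metabelian, or torsion-free and solvable is virtually $\Z^d$ with $d\leq2$.
\end{corollary}
\begin{proof}
Polycyclic groups are virtually torsion-free. Combine Propositions \ref{basic} and \ref{free} with Theorem \ref{main}.
\end{proof}

\begin{corollary}
For $m,n\neq0$, the group $BS(m,n)=\langle u,t\mid tu^mt^{-1}=u^n\rangle$ has {\rm (FR)} if and only if $|m|=|n|=1$.
\end{corollary}
\begin{proof}
For $|m|=|n|=1$ the group is virtually $\Z^2$. If exactly one of $|m|,|n|$ is $1$, it is metabelian and not virtually abelian. In the remaining cases it contains $F_2\times\Z$. Namely, $u$ and $tut^{-1}$ generate a central extension of $C_{|m|}*C_{|n|}$ by $\Z$, and this free product contains $F_2$ unless $|m|=|n|=2$. In that last case $\langle u^2\rangle$ is normal, with quotient $C_2*\Z$.
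\end{proof}

\begin{example}
The groups $\mathrm{SL}_n(\Z)$ with $n\geq3$ contain the Heisenberg group, and the braid groups on at least three strands contain $F_2\times\Z$. The mapping torus of an Anosov automorphism of the $2$-torus has a polycyclic fundamental group that is not virtually abelian. None of these groups has (FR).
\end{example}

\begin{remark}
The sums of squares of elements supported in a fixed finite subset of $\Ga$ form a closed cone (see \cite{nt}). So for each of our counterexamples $a$, the supports needed to represent $a+s$ grow without bound as $s\searrow0$. The semidefinite programs that bound the spectrum of $a$ from below by sums of squares converge, but none of them is exact.
\end{remark}

\begin{remark}
We have not decided the question for all amenable groups, or even for all solvable groups with torsion. The proof of Theorem \ref{central} uses that the kernel is central, and we do not know whether an arbitrary extension of a lamplighter group with locally finite kernel must fail (FR).
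\end{remark}

\end{document}
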